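\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,sectsty,natbib}
\usepackage[margin=1in]{geometry}
\setlist[enumerate,1]{label=(\arabic*)}
\sectionfont{\centering}
\subsectionfont{\centering}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\UM}{\underline U^M}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\title{Reputation with Exit and Imperfect Monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I study reputation when play can end the game and actions are observed with noise. \citet{Luo} shows that Markov equilibria secure the Stackelberg payoff if monitoring is perfect, the long-run player has a dominant action, and an incentive constraint holds at every belief. I extend this theorem to arbitrary finite public signals and to games without a dominant action. When pooling is strictly enforceable, I give a necessary and sufficient condition for all games with perfect monitoring, and another for a class of two-action games with noise. In the latter, only the probability of conclusive evidence matters, and arbitrarily little noise can overturn the Markov guarantee. I then prove a commitment bound that needs no conclusive evidence and allows mixed commitment actions. If bad news never raises the long-run player's value, the cost of reputation is logarithmic in the prior, however lethal the opponents' actions are. In an entry game, the coefficient in this bound is exact for every informative signal structure.
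\end{abstract}

\section{Introduction}

A patient player who might be committed to an action can usually obtain the payoff from committing to it. Opponents who watch him imitate the commitment type can be wrong only so often, and a few bad periods matter little over a long horizon \citep{FL89,FL92}. The argument breaks down when a bad period can end the game. An incumbent whom a single entrant is likely to displace gains little from knowing that only a few will ever enter.

\citet{Luo} makes this point and offers a remedy. With endogenous exit, sequential equilibrium payoffs can be near zero although the Stackelberg payoff $V_*$ is large. Yet every Markov equilibrium pays at least $V_*$, provided that the long-run player has a dominant stage action and prefers keeping his reputation to revealing himself, whatever his opponents believe. A converse is given for monotone games. The proof relies on perfect monitoring and a pure commitment action, under which the reputation never falls except to zero. Luo leaves open imperfect monitoring, mixed commitment actions, and additional commitment types.

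This paper proves two commitment theorems for general public monitoring. Each rests on a different source of discipline.
\begin{enumerate}
\item \emph{Conclusive evidence.} Theorem \ref{t:markov} gives a one-period condition under which every Markov equilibrium pays at least $V_*$. It requires neither dominance nor perfect monitoring, and it contains Luo's guarantee as a special case. If pooling is strictly enforceable, a version of the condition is necessary and sufficient in every game with perfect monitoring. In a class of two-action games with noise, the exact condition is that the probability of conclusive detection, times the value of the reputation, exceeds the one-period gain from deviating.
\item \emph{Limited forgiveness.} Theorem \ref{t:log} allows full-support signals and mixed commitment actions. It bounds the payoff in any equilibrium in terms of the most that bad news can raise the continuation value. Suppose bad news never raises it. In finite two-player games where the opponent determines survival and the long-run action generates an identifying signal, the payoff is then at least $V_*-s\log(1/\mu_0)$. Here $\mu_0$ is the prior on commitment, and $s$ does not depend on the survival probabilities. Up to a small proportional loss, this remains true when arbitrary further commitment types are added with small enough probability.
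\end{enumerate}

The chain store game shows that both results are sharp. Rare conclusive evidence sustains the Markov guarantee when $V_*$ is large, while an almost perfect signal that is never conclusive does not. In a version where the incumbent's plan is carried out only upon entry, the coefficient on $\log(1/\mu_0)$ given by Theorem \ref{t:log} is attained.

Section 1.1 discusses earlier work and Section 2 sets up the model. Section 3 contains the theorems, Section 4 the chain store game, and Section 5 the questions that remain. Proofs not given in the text are in the appendix.

\subsection{Related Literature}

The closest paper is \citet{Luo}, whose payoffs, exit technology and Markov refinement I adopt. My low-payoff Markov equilibria, in which one bad period precedes pooling, adapt the constructions behind his Proposition 3 and his converse. The proof of the guarantee is different, because with noise the posterior can move in both directions. Testing one-period play against a vector of continuation values follows \citet{APS}. That pooling freezes beliefs, and so can undermine Markov incentives under noise, is familiar from \citet{MS}.

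Without exit, commitment bounds under imperfect monitoring are due to \citet{FL92}, and \citet{Gossner} derives them from relative entropy. One of the two inequalities in Theorem \ref{t:log} is a recursive form of Gossner's argument. The other comes from the rational type's own incentives, and it is what removes the dependence on exit. Pairing a static equilibrium condition with a shadow price of reputation is in the spirit of \citet{FS}. Value functions that increase with reputation appear there and in \citet{BL}.

\citet{KLP} study noisy monitoring of politicians who can be replaced, so that discounting is endogenous. They ask whether voters eventually obtain effort, while I bound the long-run player's payoff. \citet{EFL} show that the relative probabilities of commitment types matter when opponents can refuse to participate, and such a ratio also enters Proposition \ref{p:types}. The equilibrium attaining my bound keeps both sides indifferent, as in \citet{KW}; see also \citet{MR}.

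\section{Model}
\subsection{The Stage Game}

A long-run player chooses $c$ from a finite set $C$ with $|C|\ge2$. Simultaneously, each of finitely many short-run players chooses $a_i$ from a compact metric space $A_i$ and receives $u_i(a,c)$. For $\gamma\in\Delta(C)$, let $\N(\gamma)$ be the set of mixed Nash equilibria among the short-run players when they expect $\gamma$. The correspondence $\N$ has nonempty values and a compact graph.

Let $q(y|a,c)$ be the probability that the game survives the period and produces the public signal $y$ from a finite set $Y$. The survival probability $f(a,c)=\sum_yq(y|a,c)$ lies in $(0,1-\xi]$ for some $\xi>0$. The long-run player receives $v(a,c)\ge0$ if he survives, so his expected stage payoff is $g=fv$. The functions $u_i,v,q$ are continuous, and $q,f,g$ extend to mixed actions by taking expectations. Given continuation values $w:Y\to\mathbb R$, write
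\[
T(\alpha,\gamma;w)=g(\alpha,\gamma)+\sum_yq(y|\alpha,\gamma)w(y).
\]
A number $w$ stands for the constant function. Monitoring is \emph{perfect} if each signal reveals $c$. This is the model of \citet{Luo}.\footnote{Luo allows a countable $C$. Under his dominance assumption only two actions are used in Markov equilibrium (his Lemma 2), so finiteness loses nothing for the comparison.}

\subsection{The Repeated Game}

With probability $\mu_0\in(0,1)$, the long-run player is committed to playing $\gamma^*\in\Delta(C)$ in every period. Otherwise he is rational and maximizes his expected total payoff up to exit. His lower and upper commitment payoffs are
\[
V_*=\min_{\alpha\in\N(\gamma^*)}\frac{g(\alpha,\gamma^*)}{1-f(\alpha,\gamma^*)},\qquad
V^*=\max_{\alpha\in\N(\gamma^*)}\frac{g(\alpha,\gamma^*)}{1-f(\alpha,\gamma^*)}.
\]
Thus $T(\alpha,\gamma^*;V_*)\ge V_*$ for all $\alpha\in\N(\gamma^*)$. The action $\gamma^*$ is arbitrary. If it is a Stackelberg action, $V_*$ is the Stackelberg payoff.

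Each period opens with an independent uniform public draw $\theta$. A history $h$ lists past draws and signals. Measurable strategies specify a short-run profile $\alpha(h,\theta)$ and a mixed action $\sigma(h,\theta)$ for the rational type. Let $\mu(h)$ be the probability of commitment, and $V(h)$ the rational type's continuation value before the draw. Given $(h,\theta)$, write $hy$ for the history $(h,\theta,y)$ and $V_h$ for the vector $y\mapsto V(hy)$, and set
\[
\gamma=\mu(h)\gamma^*+(1-\mu(h))\sigma,\qquad P=q(\cdot|\alpha,\gamma^*),\qquad Q=q(\cdot|\alpha,\gamma).
\]
A signal is \emph{conclusive} if $q(y|a,\gamma^*)=0$ for every $a$. Let $Y_0$ be the possibly empty set of conclusive signals, and let $\pi(\alpha,c)=\sum_{y\in Y_0}q(y|\alpha,c)$.

\begin{definition}
Strategies and beliefs form an \emph{equilibrium} if, at every $(h,\theta)$:
\begin{enumerate}
\item $\alpha\in\N(\gamma)$, and $\sigma$ maximizes $T(\alpha,\cdot\,;V_h)$;
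\item $\mu(hy)=\mu(h)P(y)/Q(y)$ whenever $Q(y)>0$;
\item $\mu(hy)=0$ whenever $\mu(h)=0$ or $y\in Y_0$.
\end{enumerate}
It is \emph{Markov} if strategies depend on $h$ only through $\mu(h)$. It \emph{pools} if $\sigma=\gamma^*$ on the path of play.
\end{definition}

Luo's sequential equilibria satisfy these conditions. Let $\UM$ be the infimum of the rational type's Markov equilibrium payoffs.

Every history $h$ has a \emph{low draw}, meaning a draw at which the rational type's conditional payoff is at most $V(h)$. Since $\sigma$ is optimal and $\gamma$ is a mixture of $\sigma$ and $\gamma^*$, at a low draw
\begin{equation}\label{e:low}
V(h)\ge T(\alpha,\sigma;V_h)\ge T(\alpha,\gamma;V_h)\ge T(\alpha,\gamma^*;V_h).
\end{equation}

\section{Commitment Payoff Theorems}

In Sections 3.1 and 3.2, the commitment action is a pure action $c^*$. Section 3.3 allows it to be mixed.

\subsection{Complete Information}

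Belief zero is absorbing. A Markov equilibrium therefore has a single value $W$ at all histories with that belief. Let $\W$ be the set of Markov equilibrium payoffs when the initial belief is zero. Then $W\in\W$ exactly when $W$ is in the convex hull of the long-run player's Nash payoffs in the one-shot game where he maximizes $T(\cdot,\cdot\,;W)$. This correspondence has a closed graph and maps $[0,\max v/\xi]$ into itself. So $\W$ is compact, and it is nonempty by Kakutani's theorem. Let $\overline W=\max\W$, and define
\[
B=\max\left\{\frac{g(\alpha,c)+\pi(\alpha,c)\overline W}{1-f(\alpha,c)+\pi(\alpha,c)}:c\ne c^*,\ \alpha\in\bigcup_\gamma\N(\gamma)\right\},\qquad\overline V=\max\{V^*,B\}.
\]
The number $B$ is the best payoff from deviating until caught and then receiving $\overline W$.

\begin{lemma}\label{l:upper}
In a Markov equilibrium, from any initial belief, $V(h)\le\overline V$ for all $h$. In particular, $\overline W\le\overline V$.
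\end{lemma}

\subsection{Guaranteeing Stackelberg Payoffs}

The obstacle to a commitment theorem is a period in which the long-run player is willing to abandon $c^*$, even though any good news would earn him $V_*$.

\begin{definition}\label{d:breach}
A \emph{breach} consists of $\beta\in[0,1]$, $\hat\gamma\in\Delta(C\setminus\{c^*\})$, $\alpha\in\N(\beta c^*+(1-\beta)\hat\gamma)$ and $w:Y\to[0,\overline V]$ such that:
\begin{enumerate}[label=(\roman*)]
\item for some $W\in\W$, $w(y)=W$ for all $y\in Y_0$;
\item $w(y)\ge V_*$ whenever $q(y|\alpha,c^*)>q(y|\alpha,\hat\gamma)$;
\item $\hat\gamma$ maximizes $T(\alpha,\cdot\,;w)$ over $\Delta(C)$.
\end{enumerate}
Its \emph{value} is $T(\alpha,\hat\gamma;w)$. Pooling is \emph{strictly enforceable} if no breach has $\beta=1$.
\end{definition}

Call monitoring \emph{regular} if $q(y|a,c)>0=q(y|a,c^*)$ implies $y\in Y_0$. This holds if monitoring is perfect, if the signal reveals $a$, or if the support of $q(\cdot|a,c^*)$ does not depend on $a$.

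\begin{theorem}[Markov Commitment]\label{t:markov}\leavevmode
\begin{enumerate}
\item Under any monitoring, if every breach with $\beta\ge\mu_0$ has value greater than $V_*$, then every Markov equilibrium pays at least $V_*$. If no breach has $\beta\ge\mu_0$, then Markov equilibria exist, all of them pool, and $\UM=V_*$.
\item Suppose monitoring is perfect and pooling is strictly enforceable. Then $\UM=V_*$ at every prior if and only if no breach with $\beta>0$ has value less than $V_*$.
\item Suppose $B<V_*=V^*$. At every prior, Markov equilibria exist, pool and pay $V_*$ if
\begin{equation}\label{e:IC}
\pi(\alpha,c)\,(V_*-\overline W)>T(\alpha,c;V_*)-T(\alpha,c^*;V_*)
\end{equation}
for all $c\ne c^*$ and all $\alpha\in\N(\gamma)$ with $\gamma(c^*)>0$. Conversely, let $|C|=2$ and let monitoring be regular. If this condition fails, then $\UM\le V_*-\xi(V_*-B)$ at some prior. If $\N$ also has connected values, this holds at all sufficiently small priors.
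\end{enumerate}
\end{theorem}

To compare with \citet{Luo}, let monitoring be perfect. A breach with given $(\beta,\hat\gamma,\alpha,W)$ then exists exactly when
\begin{equation}\label{e:perfect}
T(\alpha,\hat\gamma;W)=\max_{c\ne c^*}T(\alpha,c;W)\ge T(\alpha,c^*;V_*),
\end{equation}
and its value is the left side. Luo's Assumption 1 makes an action $0$ the unique maximizer of $T(\alpha,\cdot\,;W)$, which forces $\hat\gamma=0$. His Assumption 2 says that $T(\alpha,0;\overline W)<T(\alpha,c^*;V_*)$ for every $\beta$ and every $\alpha\in\N(\beta c^*+(1-\beta)0)$. Together they exclude all breaches, so his guarantee follows from part (1).

The new condition is strictly weaker even under dominance. Let $f\equiv\frac12$ and $C=\{0,c^*\}$. Let one short-run player have three actions, which are best replies for $\beta$ in $[0,\frac13]$, $[\frac13,\frac23]$ and $[\frac23,1]$. Set $v(\cdot,0)=(2,22,7)$ and $v(\cdot,c^*)=(1,17,6)$. Then $\W=\{2\}$ and $V_*=6$. Condition \eqref{e:perfect} holds exactly when the middle action has probability at least $\frac34$, so Luo's Assumption 2 fails. But every breach has value above $9$, so $\UM=6$ at every prior by part (2).

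In part (3), monitoring enters only through $\pi$. How accurate the inconclusive signals are makes no difference.

\begin{proof}[Proof of part (1)]
Fix a Markov equilibrium. Let $H^-$ be the set of histories with $\mu(h)>0$ and $V(h)<V_*$. Suppose, for a contradiction, that $H^-$ is nonempty and $m=\sup_{h\in H^-}\mu(h)\ge\mu_0$. At each $h\in H^-$, fix a low draw and put $\beta=\gamma(c^*)\ge\mu(h)$. The following lemma says that near $m$ the rational type seldom deviates, and that if he deviates at all, some good news leads to a substantial loss.

\begin{lemma}\label{l:step}
There is $\kappa>0$ with the following property. If $h\in H^-$, $\mu(h)\ge m-\kappa$ and $\beta<1$, then some signal $y$ has $\mu(hy)>\mu(h)$ and $V(hy)\le V_*-\kappa$. Moreover, $\kappa(1-\beta)\le m/\mu(h)-1$.
\end{lemma}

Define the worst loss near $m$ by
\[
L=\lim_{\zeta\downarrow0}\ \sup\{V_*-V(h):h\in H^-,\ \mu(h)\ge m-\zeta\}.
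\]
I first show that $L\ge\kappa$. Take $\zeta\le\kappa$ and $h\in H^-$ with $\mu(h)\ge m-\zeta$. If $\beta=1$, then $\alpha\in\N(c^*)$, and every signal with $P(y)>0$ leaves the belief unchanged. By \eqref{e:low}, one such signal has $V_*-V(hy)\ge(V_*-V(h))/(1-\xi)$. Losses are bounded by $V_*$, so after finitely many such steps we reach a history in $H^-$ with the same belief and $\beta<1$. Lemma \ref{l:step} then gives a loss of at least $\kappa$ at a higher belief.

Now choose $h_n\in H^-$ with $\mu(h_n)\to m$ and $V(h_n)\to V_*-L$. By Lemma \ref{l:step}, $\beta_n\to1$. Along a subsequence, $\alpha_n\to\alpha\in\N(c^*)$. If $q(y|\alpha,c^*)>0$, then $P_n(y)/Q_n(y)\to1$. Hence $\mu(h_ny)\to m$, and so $\liminf_nV(h_ny)\ge V_*-L$. Taking limits in \eqref{e:low} gives
\[
V_*-L\ge T(\alpha,c^*;V_*-L)\ge V_*-(1-\xi)L,
\]
which contradicts $L>0$. Therefore $V(h)\ge V_*$ whenever $\mu(h)\ge\mu_0$.

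Next suppose that no breach has $\beta\ge\mu_0$. Consider any history with belief $\mu_0$ and any draw. If $\sigma\ne c^*$, write $\gamma=\beta c^*+(1-\beta)\hat\gamma$ with $\beta=\gamma(c^*)$. Every signal in (ii) raises the belief, and so has value at least $V_*$. By Lemma \ref{l:upper}, $(\beta,\hat\gamma,\alpha,V_h)$ is then a breach. Hence $\sigma=c^*$, the belief stays at $\mu_0$, and the equilibrium pools.

Existence needs only strict enforceability. Fix $W\in\W$, and let $w_W$ equal $W$ on $Y_0$ and $V_*$ elsewhere. Let $\alpha_*\in\N(c^*)$ attain $V_*$. Prescribe $(\alpha_*,c^*)$ at all positive beliefs and a Markov equilibrium with value $W$ at belief zero. Let signals outside $Y_0$ leave the belief unchanged. At positive beliefs, continuation values are $w_W$. If some $c\ne c^*$ were optimal there, $(1,c,\alpha_*,w_W)$ would be a breach. So this is a Markov equilibrium, and it pays $V_*$.
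\end{proof}

\subsection{Inconclusive Signals and Mixed Commitment}

Proposition \ref{p:chain} below shows that without conclusive evidence, a Markov equilibrium can lose almost all of $V_*$. The reason is that Markov play may treat a worse reputation far more favorably than a better one. I now show that large losses require this feature.

\begin{definition}
At a history with $0<\mu(h)<1$, a signal is \emph{bad news} if $q(y|\alpha,\sigma)>q(y|\alpha,\gamma^*)$. For $\phi\ge0$, an equilibrium is \emph{$\phi$-forgiving} if $V(hy)\le V(h)+\phi$ whenever $y$ is bad news.
\end{definition}

Every equilibrium is $\phi$-forgiving for some $\phi$. Bad news lowers the posterior, so an equilibrium whose value is a nondecreasing function of the belief is $0$-forgiving. The definition does not require Markov play.

For any pair $(\alpha,\gamma)$, with $P$ and $Q$ as in Section 2.2, let
\[
K=\sum_yP\log\frac PQ,\qquad J=\sum_y(P-Q)^+\log\frac PQ,\qquad X=\sum_y(Q-P)^+.
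\]
Terms with a zero coefficient are zero, and $K$ and $J$ may be infinite. For $s>0$, let $x_\phi(s)$ be the infimum of the numbers $w\ge0$ for which some $\gamma$ and some $\alpha\in\N(\gamma)$ satisfy
\begin{align}
T(\alpha,\gamma^*;w)+sK&\le w,\label{e:a}\\
sJ&\le T(\alpha,\gamma;w)-T(\alpha,\gamma^*;w)+\phi X.\label{e:b}
\end{align}
Taking $\gamma=\gamma^*$ shows that $x_\phi(s)\le V_*$.

\begin{theorem}[Commitment with Noise]\label{t:log}
For any monitoring, any $\gamma^*\in\Delta(C)$ and any $s>0$, every $\phi$-forgiving equilibrium pays the rational type at least
\[
x_\phi(s)-s\log(1/\mu_0).
\]
\end{theorem}

Think of $s$ as the price of one unit of log reputation. Inequality \eqref{e:a} says that imitation is unprofitable at this price. With constant $f$, it alone yields a Lagrangian form of the bound of \citet{Gossner}. It is weak when $\alpha$ is lethal, since an imitator then rarely survives to enjoy his reputation. Inequality \eqref{e:b} says that the rational type is willing to forgo the good news that imitation would bring. When opponents determine survival, its probability scales both sides of \eqref{e:b} and cancels.

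\begin{proof}
Write $x=x_\phi(s)$. For histories with $\mu(h)>0$, let $G(h)=x+s\log\mu(h)-V(h)$, and let $M=\sup G\le x$. It suffices to show that $M\le0$. Suppose $M>0$. Given $\zeta>0$, choose $h$ with $G(h)>M-\zeta$, fix a low draw, and put $w=V(h)$. Then $w<x-M+\zeta$. If $P(y)>0$, then $\mu(hy)>0$ and $G(hy)<G(h)+\zeta$. By Bayes' rule,
\begin{equation}\label{e:touch}
V(hy)-w\ge s\log\frac{P(y)}{Q(y)}-\zeta.
\end{equation}
Together with \eqref{e:low}, this gives $w\ge T(\alpha,\gamma^*;w)+sK-\zeta$.

The last inequality in \eqref{e:low} can be rearranged as
\[
\sum_y(P(y)-Q(y))(V(hy)-w)\le T(\alpha,\gamma;w)-T(\alpha,\gamma^*;w).
\]
By \eqref{e:touch}, the terms with $P>Q$ sum to at least $sJ-\zeta$. Signals with $Q>P$ are bad news, so their terms sum to at least $-\phi X$.

Thus \eqref{e:a} and \eqref{e:b} both hold up to $\zeta$. Let $\zeta\to0$ and take a convergent subsequence of $(\alpha,\gamma,w)$. The graph of $\N$ is closed, $T$ and $X$ are continuous, and $K$ and $J$ are lower semicontinuous. The limit therefore satisfies \eqref{e:a} and \eqref{e:b} with $w\le x-M$. This contradicts the definition of $x$.
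\end{proof}

The bound is explicit when $q(y|a,c)=f(a)\rho(y|c)$ for a signal distribution $\rho$. Call such a game \emph{separable}. Let $D=\max_{a,c,c'}[v(a,c)-v(a,c')]$, let $\|\cdot\|$ denote total variation distance, and define
\[
V_\eta=\min\left\{\frac{g(\alpha,\gamma^*)}{1-f(\alpha)}:\alpha\in\N(\gamma),\ \|\rho(\cdot|\gamma)-\rho(\cdot|\gamma^*)\|\le\eta\right\}.
\]

\begin{corollary}\label{c:free}
In a separable game, for every $\eta\in(0,1)$, every $\phi$-forgiving equilibrium pays at least
\[
V_\eta-\frac{D+\phi}{\eta^2}\log\frac1{\mu_0}.
\]
Suppose also that there is one short-run player, with finitely many actions, and that the vectors $\rho(\cdot|c)$ are linearly independent. Then $V_\eta=V_*$ for some $\eta>0$ that does not depend on $f$.
\end{corollary}

In the second case, fix the prior and $\phi$, and vary $f$ in any way such that $V_*\to\infty$. The guaranteed share of $V_*$ tends to one, even if every action that is not a best reply to $\gamma^*$ becomes almost surely fatal. Proposition 3 of \citet{Luo} shows that unrestricted equilibria offer no such guarantee.

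Finally, add countably many commitment types with arbitrary history-dependent public strategies and total prior $\nu_0$. Let $\mu_0$ still be the prior on type $\gamma^*$. Opponents update by Bayes' rule and best reply to the average action of all types. Define bad news as before, at histories where the rational type and type $\gamma^*$ both have positive probability.

\begin{proposition}\label{p:types}
In a separable game with these additional types, for every $\eta\in(0,1)$, every $\phi$-forgiving equilibrium pays at least
\[
\left(1-\frac{(\nu_0/\eta)^{\eta^2}}{\mu_0}\right)V_{2\eta}-\frac{D+\phi}{\eta^2}\log\frac1{\mu_0}.
\]
\end{proposition}

The proportional loss vanishes as $\nu_0\to0$, uniformly over survival functions and over the behavior of the added types.

\section{The Chain Store Game}

An incumbent fights ($F$) or accommodates ($0$), and an entrant chooses In or Out. Begin with the specification of \citet{Luo}, where $\delta\in(0,1)$, $\xi\in(0,\frac12)$ and $\varepsilon\in(0,1-\xi]$:
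\[
\begin{array}{c|cc}(v,u)&F&0\\\hline\In&(0,-1)&(2,1)\\\Out&(2-\delta,0)&(2,0)\end{array}
\qquad\qquad
\begin{array}{c|cc}f&F&0\\\hline\In&\varepsilon&\varepsilon\\\Out&1-2\xi&1-\xi\end{array}
\]
The commitment action is $F$. Thus $V_*=V^*=(1-2\xi)(2-\delta)/(2\xi)$, and $\W=\{V_0\}$ with $V_0=2\varepsilon/(1-\varepsilon)$. Now let the public observe $a$ and an arbitrary finite signal of the incumbent's action. Let $p_a$ be the probability, given $(a,0)$ and survival, of a signal that is impossible under $(a,F)$.

\begin{proposition}\label{p:chain}
Suppose $p_\Out(V_*-V_0)\ge2$.
\begin{enumerate}
\item If $p_\In(V_*-V_0)>2$, then at every prior Markov equilibria exist, pool and pay $V_*$.
\item If $p_\In(V_*-V_0)\le2$, then $\UM\le\varepsilon(2+V_*)<V_*$ for every $\mu_0\le\frac12$.
\end{enumerate}
\end{proposition}

Perfect monitoring is the case $p_\In=p_\Out=1$, which gives Luo's threshold. For fixed $\varepsilon$, any positive detection probabilities suffice once $\xi$ is small. On the other hand, suppose each action is misreported after entry with some tiny positive probability. Then $p_\In=0$ and part (2) applies. So the Markov guarantee can fail arbitrarily close to perfect monitoring.

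To assess Theorem \ref{t:log}, modify the game so that $c$ is a plan which is carried out only upon entry. After Out, the incumbent gets $v=2$ and survives with probability $1-\xi$, and nothing about $c$ is observed. After In, payoffs and survival are as above, and a signal $z$ is drawn from $\rho_F$ or $\rho_0$. These are any two distinct distributions on a finite set. The commitment type fights with probability $b\in(\frac12,1]$, so $V_*=2(1-\xi)/\xi$. Write $\rho_\beta=\beta\rho_F+(1-\beta)\rho_0$ and $Z^+=\{z:\rho_F(z)>\rho_0(z)\}$, and set
\[
d=\|\rho_F-\rho_0\|,\qquad\ell(z)=\log\frac{\rho_b(z)}{\rho_{1/2}(z)},\qquad
s^*=\frac{2+\phi d}{\sum_{z\in Z^+}(\rho_F(z)-\rho_0(z))\ell(z)}.
\]

\begin{proposition}\label{p:tight}
In the modified game, the following hold.
\begin{enumerate}
\item For all $s>s^*$, $x_\phi(s)=V_*$. Hence every $\phi$-forgiving equilibrium pays at least $V_*-s^*\log(1/\mu_0)$.
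\item There is a constant $k$, depending only on $(\rho_F,\rho_0,b,\phi)$, with the following property. If $s^*\log(1/\mu_0)+k\le(1-\varepsilon)V_*$, then there exists a $\phi$-forgiving equilibrium that pays at most $V_*-s^*\log(1/\mu_0)+k$.
\item For every $\mu_0\le\frac12$, $\UM\le\varepsilon(2+V_*)$.
\end{enumerate}
\end{proposition}

The hypothesis in part (2) holds for all small $\xi$. The worst loss is then $s^*\log(1/\mu_0)$ up to a bounded term, so the coefficient delivered by Theorem \ref{t:log} cannot be lowered for any signal structure or any $\phi$. Part (3) shows that the Markov restriction cannot replace the limit on forgiveness.

\section{Discussion}

Under exit, the Markov restriction protects the long-run player by fixing his payoff after he is exposed. It continues to work under noise if exposure is likely enough. When exposure is impossible, a limit on the reward for bad news can take its place, at a cost that is logarithmic in the prior.

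Three questions remain open. First, my necessity results assume strictly enforceable pooling and, under noise, also two long-run actions and $B<V_*=V^*$. I do not characterize Markov payoffs outside these cases; Luo's converse also addresses monotone games in which pooling is not enforceable. Second, Theorem \ref{t:log} applies to every equilibrium with its own $\phi$, but I do not prove that equilibria with small $\phi$ exist in every game. They exist whenever a pooling equilibrium does, and in the setting of Proposition \ref{p:tight}. Third, Proposition \ref{p:types} is informative only when the added types are much rarer than type $\gamma^*$. Some restriction is needed, since a likely enough accommodating type provokes immediate entry, but I do not claim that the exponent is optimal.

\appendix
\section*{APPENDIX: OMITTED PROOFS}

\subsection*{PROOF OF LEMMA \ref{l:upper}}
\begin{proof}
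Suppose $S=\sup_hV(h)>\overline V$, and fix any $(h,\theta)$. If $\sigma$ puts weight on some $c\ne c^*$, the conditional payoff is that of $c$. With all functions evaluated at $(\alpha,c)$, it is at most
\[
g+\pi\overline W+(f-\pi)S\le(1-f+\pi)B+(f-\pi)S\le\xi\overline V+(1-\xi)S.
\]
If $\sigma=c^*$, then $\alpha\in\N(c^*)$, and the conditional payoff is at most $(1-f)V^*+fS\le\xi\overline V+(1-\xi)S$. Averaging over draws and taking the supremum gives $S\le\xi\overline V+(1-\xi)S<S$, a contradiction.
\end{proof}

\subsection*{PROOF OF LEMMA \ref{l:step}}
\begin{proof}
When $\beta<1$, write $\gamma=\beta c^*+(1-\beta)\hat\gamma$. The support of $\hat\gamma$ lies in that of $\sigma$, so $\hat\gamma$ maximizes $T(\alpha,\cdot\,;V_h)$. The maximum is at most $V(h)<V_*$. I claim that for some $\kappa>0$, every $h$ as in the lemma has a signal with
\begin{equation}\label{e:good}
q(y|\alpha,c^*)-q(y|\alpha,\hat\gamma)\ge\kappa\quad\text{and}\quad V(hy)\le V_*-\kappa.
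\end{equation}
Otherwise, take a counterexample $h_n$ for each $\kappa=1/n$. Along a subsequence, $(\beta_n,\hat\gamma_n,\alpha_n,V_{h_n})$ converges to some $(\beta,\hat\gamma,\alpha,w)$. Here $\beta\ge m\ge\mu_0$ and $\alpha\in\N(\beta c^*+(1-\beta)\hat\gamma)$, and $0\le w\le\overline V$ by Lemma \ref{l:upper}. Conditions (i) and (iii) of Definition \ref{d:breach} pass to the limit. If $q(y|\alpha,c^*)>q(y|\alpha,\hat\gamma)$, the first inequality in \eqref{e:good} holds at $h_n$ for large $n$. So the second fails, and $w(y)\ge V_*$. The limit is thus a breach with $\beta\ge\mu_0$ and value at most $V_*$, contrary to hypothesis.

For the signal in \eqref{e:good}, $P(y)-Q(y)\ge\kappa(1-\beta)$ and $0<Q(y)\le1$. Hence $\mu(hy)\ge\mu(h)(1+\kappa(1-\beta))$. Since $hy\in H^-$, also $\mu(hy)\le m$. Both assertions follow.
\end{proof}

\subsection*{PROOF OF THEOREM \ref{t:markov} (Parts (2) and (3))}

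Recall that $w_W$ equals $W$ on $Y_0$ and $V_*$ elsewhere. Both converses use the following construction.

\begin{lemma}\label{l:build}
Suppose pooling is strictly enforceable. Suppose also that monitoring is perfect, or that it is regular and $|C|=2$. Let $(\beta,\hat\gamma,\alpha,w_W)$ be a breach with $\beta\in(0,1)$ and value $R<V_*$. Then $\UM\le R$ at $\mu_0=\beta$. If $c^*$ also maximizes $T(\alpha,\cdot\,;w_W)$, the same holds at every $\mu_0\le\beta$.
\end{lemma}
\begin{proof}
Take the pooling equilibrium with value $W$ at belief zero from the proof of part (1), and change play only at belief $\mu_0$. There, opponents play $\alpha$. The rational type plays $c^*$ with probability $(\beta-\mu_0)/(1-\mu_0)$ and $\hat\gamma$ otherwise. Beliefs follow Bayes' rule, and zero-probability signals outside $Y_0$ leave them unchanged. From any other belief, play never reaches $\mu_0$, so incentives there are as before.

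Let $U$ be the value at $\mu_0$. By regularity, every signal that the long-run player can generate against $\alpha$ is conclusive or has $P(y)>0$. On these signals, continuation values agree with $w_W$, except where $P(y)=Q(y)>0$ and the belief returns to $\mu_0$. Such signals have the same total probability $\lambda<1$ under every action. Indeed, none exist under perfect monitoring, and if $|C|=2$ each is equally likely under both actions. So the payoff of each action $c$ is $T(\alpha,c;w_W)+\lambda(U-V_*)$, and the prescribed play is optimal. Finally, $U=R+\lambda(U-V_*)$ gives $V_*-U=(V_*-R)/(1-\lambda)$, so $U\le R$.
\end{proof}

\begin{proof}[Proof of part (2)]
Suppose a breach has $\beta>0$ and value below $V_*$. Strict enforceability gives $\beta<1$. By \eqref{e:perfect}, replacing $w$ with $w_W$ leaves a breach with the same value. Lemma \ref{l:build} gives $\UM<V_*$ at $\mu_0=\beta$.

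Now suppose there is no such breach. A pooling equilibrium paying $V_*$ exists by strict enforceability. For the lower bound, the proof of part (1) uses its hypothesis only to exclude the limiting breach in the proof of Lemma \ref{l:step}. Consider the histories $h_n$ in that proof. Each tuple $(\beta_n,\hat\gamma_n,\alpha_n,V_{h_n})$ has $\beta_n>0$ and value below $V_*$, and satisfies (i) and (iii). It must therefore violate (ii). So some signal $y$ with $P_n(y)>0$ has $V(h_ny)<V_*$. Under perfect monitoring its posterior is $\mu(h_n)/\beta_n$, and this is at most $m$. Hence $\beta_n\to1$, and the limiting breach contradicts strict enforceability.
\end{proof}

\begin{proof}[Proof of part (3)]
Here $\overline V=V_*$. Write $\overline w=w_{\overline W}$. Inequality \eqref{e:IC} says that $T(\alpha,c;\overline w)<T(\alpha,c^*;\overline w)$. In any breach, $w\le\overline w$, with equality on the signals in (ii). Therefore
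\[
0\le T(\alpha,\hat\gamma;w)-T(\alpha,c^*;w)\le T(\alpha,\hat\gamma;\overline w)-T(\alpha,c^*;\overline w).
\]
So no breach can use an $\alpha$ at which \eqref{e:IC} holds for all $c\ne c^*$. Sufficiency now follows from part (1) and $V_*=V^*$.

For the converse, let $C=\{c,c^*\}$. For any $\alpha\in\bigcup_\gamma\N(\gamma)$, the definition of $B$ gives
\begin{equation}\label{e:gap}
T(\alpha,c;\overline w)\le(1-f+\pi)B+(f-\pi)V_*\le V_*-\xi(V_*-B).
\end{equation}
In particular, \eqref{e:IC} holds on $\N(c^*)$, so pooling is strictly enforceable. Suppose \eqref{e:IC} fails at $\alpha\in\N(\beta c^*+(1-\beta)c)$ with $\beta>0$. Then $\beta<1$, and $(\beta,c,\alpha,\overline w)$ is a breach. Lemma \ref{l:build} and \eqref{e:gap} give the claim at $\mu_0=\beta$.

If $\N$ has connected values, its graph over the weights in $[\beta,1]$ is connected, because it is compact and has nonempty connected fibers over an interval. So \eqref{e:IC} holds with equality at some point of this graph, with weight $\beta'\in[\beta,1)$. There both actions are optimal against $\overline w$, and Lemma \ref{l:build} applies at every $\mu_0\le\beta'$.
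\end{proof}

\subsection*{PROOF OF COROLLARY \ref{c:free}}
\begin{proof}
Let $p\ne p'$ be probability vectors, and put $d=\|p-p'\|$ and $\omega=(p-p')^+/d$. Then $\omega$ is a probability vector. Summing over its support and using $\log t\ge1-1/t$ and Cauchy--Schwarz,
\begin{equation}\label{e:CS}
\sum\omega\log\frac p{p'}\ \ge\ \sum\omega\Big(1-\frac{p'}p\Big)=\frac1d\sum\frac{((p-p')^+)^2}{p}\ \ge\ d.
\end{equation}
Take $p=\rho(\cdot|\gamma^*)$ and $p'=\rho(\cdot|\gamma)$. Then $J\ge f(\alpha)d^2$ and $K\ge0$, and the right side of \eqref{e:b} is at most $f(\alpha)(D+\phi)$. If $s>(D+\phi)/\eta^2$, then \eqref{e:b} forces $d\le\eta$, and \eqref{e:a} forces $w\ge V_\eta$. So $x_\phi(s)\ge V_\eta$. Apply Theorem \ref{t:log} and let $s$ decrease to $(D+\phi)/\eta^2$.

With one short-run player and finitely many actions, $\N(\gamma)\subset\N(\gamma^*)$ for all $\gamma$ near $\gamma^*$. By linear independence, this holds whenever $d\le\eta$, for some $\eta>0$ determined by $(u,\rho,\gamma^*)$.
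\end{proof}

\subsection*{PROOF OF PROPOSITION \ref{p:types}}
\begin{proof}
Let $\mu$ and $\nu$ be the posteriors on type $\gamma^*$ and on the added types, and consider histories with $\mu>0$. Put $\hat\mu=\mu/(1-\nu)$, $r=\eta^2$ and $x=V_{2\eta}$, and fix $s>(D+\phi)/\eta^2$. Define
\[
\Theta=\Big(\frac{\nu}{\eta\mu}\Big)^{r}\hat\mu^{\,r-1},\qquad G=x(1-\Theta)+s\log\hat\mu-V.
\]
Initially $\hat\mu\ge\mu_0$ and $\Theta\le(\nu_0/\eta)^r/\mu_0$. So it suffices to show that $M=\sup G\le0$ for each such $s$.

Suppose $M>0$. For small $\zeta>0$, choose $h$ with $G(h)>M-\zeta>0$, and fix a low draw. Then $x-V(h)>M-\zeta$. Also $\Theta(h)<1$, which implies $\nu<\eta$. Let $p$, $p'$ and $p''$ be the signal distributions, given survival, under $\gamma^*$, under $\hat\mu\gamma^*+(1-\hat\mu)\sigma$, and under the average action of the added types. (If $\nu=0$, let $p''$ be arbitrary.) For $p(y)>0$, Bayes' rule and $G(hy)<G(h)+\zeta$ give
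\begin{gather}
\Theta(hy)=\Theta(h)\Big(\frac{p''(y)}{p(y)}\Big)^r\Big(\frac{p'(y)}{p(y)}\Big)^{1-r},\notag\\
V(hy)-V(h)\ge s\log\frac{p(y)}{p'(y)}-x\,(\Theta(hy)-\Theta(h))-\zeta.\label{e:multi}
\end{gather}
Let $d=\|p-p'\|$.

First suppose $d\le\eta$. The opponents' forecast $(1-\nu)p'+\nu p''$ is within $2\eta$ of $p$, so $T(\alpha,\gamma^*;x)\ge x$. By H\"older's inequality, $\sum p(y)\Theta(hy)\le\Theta(h)$. Since relative entropy is nonnegative, \eqref{e:multi} gives $\sum p(y)V(hy)\ge V(h)-\zeta$. The rational type can play $\gamma^*$, so
\[
V(h)\ge T(\alpha,\gamma^*;V(h)-\zeta)\ge x-(1-\xi)(x-V(h)+\zeta).
\]
Hence $\xi(M-\zeta)\le\zeta$, which is false for small $\zeta$.

Now suppose $d>\eta$, and let $\omega=(p-p')^+/d$. Since $\omega\le p/d$, we have $\sum\omega p''/p\le1/\eta$. By \eqref{e:CS}, $\sum\omega p'/p\le1-\eta$. H\"older's inequality gives
\[
\sum\omega(y)\Theta(hy)\le\Theta(h)\,\eta^{-r}(1-\eta)^{1-r}\le\Theta(h),
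\]
where the last step uses $r\log\frac1\eta\le\eta(1-\eta)\le(1-r)\eta\le(1-r)\log\frac1{1-\eta}$. By \eqref{e:CS} and \eqref{e:multi}, $\sum\omega(y)(V(hy)-V(h))\ge sd-\zeta$. On the other hand, optimality of $\sigma$ gives
\[
\sum(p(y)-p'(y))(V(hy)-V(h))\le D
\]
after dividing by $f(\alpha)$. Signals with $p'>p$ are bad news, so $d(sd-\zeta)\le D+\phi$. Thus $s\eta^2-\zeta\le D+\phi$, which is also false for small $\zeta$.
\end{proof}

\subsection*{PROOF OF PROPOSITION \ref{p:chain}}
\begin{proof}
Monitoring is regular because $a$ is observed. With $\overline w=w_{V_0}$,
\[
T(a,0;\overline w)=f(a,0)\,[2+V_*-p_a(V_*-V_0)].
\]
At Out this is at most $(1-\xi)V_*$. At In it is at most $\varepsilon(2+V_*)$, which is below $V_*$ because $V_*>V_0$. By linearity in $\alpha$, $B<V_*$. Since $T(\Out,F;\overline w)=V_*$, inequality \eqref{e:IC} holds at Out. Since $T(\In,F;\overline w)=\varepsilon V_*$, it holds at In exactly when $p_\In(V_*-V_0)>2$. In that case it holds at all mixtures, and Theorem \ref{t:markov}(3) applies. Otherwise, $(\mu_0,0,\In,\overline w)$ is a breach for every $\mu_0\le\frac12$, and Lemma \ref{l:build} applies.
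\end{proof}

\subsection*{PROOF OF PROPOSITION \ref{p:tight}}
\begin{proof}
\emph{Part (1).} Let $\gamma$ fight with probability $\beta$, and let $\alpha\in\N(\gamma)$ enter with probability $e$. If $e>0$, then $\beta\le\frac12$, so $\rho_\beta\le\rho_{1/2}$ on $Z^+$. Hence
\[
J\ge e\varepsilon(b-\beta)\sum_{z\in Z^+}(\rho_F(z)-\rho_0(z))\ell(z),
\]
while the right side of \eqref{e:b} equals $e\varepsilon(b-\beta)(2+\phi d)$. So for $s>s^*$, \eqref{e:b} forces $e=0$. Then $K=0$, and \eqref{e:a} reads $w\ge V_*$. Apply Theorem \ref{t:log} and let $s\downarrow s^*$.

\emph{Part (2).} Note that $0<\ell(z)\le\log2$ on $Z^+$. Set
\[
\tau=2/d,\quad\overline L=\max\{\phi,\ s^*\log2,\ \tau\},\quad n=\lceil\overline L/\tau\rceil,\quad k=\max\{\overline L,\ s^*n\log2\}.
\]
The equilibrium has a public state $L\ge0$, in which the rational type's value will be $V_*-L$. The initial state is $L_0=s^*[\log(1/\mu_0)-n\log2]^+$, so the payoff is as claimed.

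State $0$ is absorbing. There the entrant stays out and the incumbent plans to fight. Both are best replies, and the value is $V_*$. This settles the case $L_0=0$, so assume $L_0>0$.

In a state $L>0$, the rational type mixes so that the total probability of fighting is $\frac12$. The entrant is then indifferent, and enters with a probability $e(L)$ chosen below. Out leaves the state unchanged. After entry and signal $z$, the next state $L'(z)$ is
\[
\begin{array}{c|cc}
&z\in Z^+&z\notin Z^+\\\hline
L>\overline L&L-s^*\ell(z)&L-\phi\\
0<L\le\overline L&\max\{L,\tau\}-\tau&\max\{L,\tau\}
\end{array}
\]
All states lie between $0$ and $\max\{L_0,\overline L\}$, which is at most $(1-\varepsilon)V_*$ by hypothesis.

The required mixing is feasible whenever $\mu\le\frac12$. I check that this holds in every positive state. The quantity $\log\mu$ rises only after $z\in Z^+$, and then by $\ell(z)$. While the first row applies, the state never rises and stays positive, so these increments total at most $L_0/s^*$. Play never returns from the second row to the first. In the second row, each $z\in Z^+$ lowers $\lceil L/\tau\rceil$ by one, and other signals leave it unchanged. So at most $n-1$ such signals occur while the state remains positive. Hence in every positive state,
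\[
\log\mu\le\log\mu_0+L_0/s^*+(n-1)\log2=-\log2.
\]

In both rows, $\sum_z(\rho_F(z)-\rho_0(z))(V_*-L'(z))=2$, by the definitions of $s^*$ and $\tau$. This exactly offsets the cost of fighting, so the incumbent is indifferent. Choose $e=e(L)$ to solve
\[
V_*-L=(1-e)(1-\xi)(2+V_*-L)+e\,\varepsilon\sum_z\rho_F(z)(V_*-L'(z)).
\]
At $e=0$ the right side is $V_*-(1-\xi)L>V_*-L$. At $e=1$ it is at most $\varepsilon V_*\le V_*-L$. So a solution exists in $(0,1]$. The payoff recursion is a contraction, so $V_*-L$ is indeed the continuation value in state $L$. Finally, bad news occurs only when $L>0$ and $z\notin Z^+$, and it raises the value by $L-L'(z)\le\phi$.

\emph{Part (3).} Prescribe $(\In,0)$ at belief $\mu_0$ and $(\Out,F)$ at every other belief, including zero. Entry is optimal at $\mu_0$ because $\mu_0b\le\frac12$. After entry, every signal that moves the belief leads to the value $V_*$. Every other signal is equally likely under both actions. So accommodating is optimal, and this Markov equilibrium pays at most $\varepsilon(2+V_*)$.
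\end{proof}

\end{document}
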